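# Provable Widening of the Minimum Energy Gap by Fixing Spins in Hybrid Quantum Annealing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hybrid optimization methods fix most spins of an Ising model and pass the remaining sub-Ising model to a quantum annealing machine. Their performance has been attributed to a wider minimum energy gap, but for spin glasses the evidence comes from small instances. We prove the widening for large fully connected Gaussian Ising models with $n$ spins. Suppose that $m=o(n/\ln^9 n)$ spins are free and the rest take their ground-state values. Then almost every sub-Ising model has minimum gap $2-o(1)$, the largest value possible, whereas the original model has minimum gap at most $n^{-1/10}$. The result follows from a criterion on local fields that applies to any choice of free spins and fixed values. If $k$ unstable spins must be set aside to meet the criterion, the gap is at least $n^{-O(k+1)}$ until the very end of the annealing, regardless of $m$. For randomly selected free spins, we bound $k$ by the residual energy of the preprocessing solution.

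**Index Terms.** Ising model, quantum annealing, fixing spins, minimum energy gap, spin glass.

## I. Introduction

Many combinatorial optimization problems can be written as a search for the ground state of an Ising model,

$$\mathcal H(\sigma)=-\sum_{i=1}^n h_i\sigma_i-\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad \sigma_i\in\{+1,-1\}.\tag{1}$$

Quantum annealing (QA) [1] is one way to carry out this search. Because the hardware holds few spins, large problems are first reduced by classical preprocessing. Sample persistence [2] fixes the spins on which several classical solutions agree. Kikuchi, Togawa, and Tanaka built an iterative hybrid of simulated annealing and QA on this idea [3].

The same authors later applied the hybrid method to fully connected Gaussian models too large for the hardware, and explained its performance through the minimum energy gap [4]. For models with 6, 8, and 10 spins, they fixed spins to their ground-state values and examined all $\binom nm$ sub-Ising models. Most had a wider gap than the original, although those containing the unstable spins had narrower gaps than the rest. Hattori *et al.* observed the widening for 12 spins [5], and Lee *et al.* also reported it [6]. The large-size limit has been analyzed for the homogeneous ferromagnet [7].

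To our knowledge, however, the widening has not been proved for large frustrated models. The free spins have interactions of spectral norm of order $\sqrt m$, which can far exceed both the transverse field and the smallest local fields. A direct perturbative bound is therefore unavailable.

In this study, we prove the widening for the ensemble and annealing schedule of [4]. We obtain the asymptotically exact minimum gap for almost all sub-Ising models up to a size within a polylogarithmic factor of $n$. We also give lower bounds that allow unstable spins and incorrect fixed values. All results are analytical.

Several ideas come from earlier work. Bandeira, El Alaoui, and Rödder [8] controlled classical spin glasses in a strong field by comparing two replicas and using norms of small submatrices. We carry this device over to imaginary-time paths. We also use the Poincaré inequality of [9], the Gaussian decomposition of [10], and the covariance formula of [11]. The scarcity of small local fields is the marginal-stability argument of [12], [13], for which we prove a version with logarithmic losses. Our main new step converts a finite-temperature variance inequality into a sharp bound on the quantum gap.

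Section II defines sub-Ising models and unstable spins, and Section III describes QA. Section IV states the results, Section V proves them, and Section VI concludes. The appendices treat the local fields (Appendix A), the thermal weight of excited states (Appendix B), and the gap of the original model (Appendix C).

## II. Hybrid optimization method

### A. Sub-Ising model generation

Let $\tilde\sigma$ be a tentative solution and $U$ a set of $m$ free spins. Fixing the other spins to $\tilde\sigma$ gives, up to a constant,

$$\mathcal H_{\rm sub}=-\sum_{i\in U}R_i\sigma_i-\sum_{i<j,\ i,j\in U}J_{ij}\sigma_i\sigma_j,\qquad R_i=h_i+\sum_{j\notin U}J_{ij}\tilde\sigma_j .$$

We regard $J$ as a symmetric matrix with zero diagonal. The *residual energy* of $\tilde\sigma$ is $\mathcal H(\tilde\sigma)-\min\mathcal H$, and its *local fields* are

$$f_i=\tilde\sigma_i\Big(h_i+\sum_jJ_{ij}\tilde\sigma_j\Big).$$

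After the gauge transformation $\sigma_i\to\tilde\sigma_i\sigma_i$, we may assume that $\tilde\sigma=(1,\dots,1)$. With $q_i=(1-\sigma_i)/2$,

$$\mathcal H(\sigma)-\mathcal H(\tilde\sigma)=2f\cdot q-2q^{\mathsf T}Jq .\tag{2}$$

The field on spin $i$ in the configuration $\sigma$ is $b_i=f_i-2(Jq)_i$, which does not depend on $\sigma_i$. In the sub-Ising model, $q$ is supported on $U$.

### B. Stable and unstable spins

Fix $\varepsilon\in(0,1/100]$, and put $\ell=\ln n$ and $\Lambda=\varepsilon^{-4}\ell^{7/2}$.

**Definition.** A sub-Ising model is *$k$-stable* if there is a set $K\subset U$ of at most $k$ spins, called *unstable*, such that $f_i>0$ on $U\setminus K$ and

$$W:=\sum_{i\in U\setminus K}\frac1{f_i^2}\le\frac1{(5\Lambda)^2}.\tag{3}$$

The smallest such $k$ is found by sorting the local fields. The values of $\tilde\sigma$ inside $U$ do not enter $\mathcal H_{\rm sub}$, so they may be changed if this lowers $k$.

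## III. Quantum annealing

### A. Minimum energy gap

As in [4], the annealing Hamiltonian is

$$\hat{\mathcal H}(s)=s\hat{\mathcal H}_{\rm sub}+(1-s)\hat{\mathcal H}_{\rm q},\qquad \hat{\mathcal H}_{\rm q}=-\sum_{i\in U}\hat\sigma_i^x,\qquad 0\le s\le1 .$$

Let $\Delta(s)$ be the difference between its two lowest eigenvalues, and let $\Delta_{\min}=\min_s\Delta(s)$. Since $\Delta(0)=2$, every Ising model has $\Delta_{\min}\le2$.

We work with $H=\hat{\mathcal H}_{\rm sub}+\Gamma\hat{\mathcal H}_{\rm q}$, where $\Gamma=(1-s)/s$. Its eigenvalues are $E_0\le E_1\le\cdots$, with real orthonormal eigenvectors $\psi_0,\psi_1,\dots$. Its gap $\Delta_\Gamma$ satisfies $\Delta(s)=\Delta_\Gamma/(1+\Gamma)$.

For $\Gamma>0$, the ground state $\psi_0$ is unique and positive. For a real function $g$ of the configuration, the eigenvalue equation gives

$$\langle g\psi_0|H-E_0|g\psi_0\rangle=\Gamma\sum_{x\sim y}\psi_0(x)\psi_0(y)\,(g(x)-g(y))^2,\tag{4}$$

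where the sum runs over unordered pairs of configurations that differ in one spin.

### B. Path representation

The partition function $Z(\beta)=\operatorname{Tr}e^{-\beta H}$ is an integral over periodic paths $x:[0,\beta]\to\{\pm1\}^U$. A path with flips at times $t_1,\dots,t_r$ has weight

$$\Gamma^r\exp\Big(-\int_0^\beta\mathcal H_{\rm sub}(x(t))\,dt\Big)\,dt_1\cdots dt_r .$$

We normalize this weight to a probability measure. The law of $x(0)$ is then the diagonal of $\rho=e^{-\beta H}/Z(\beta)$. Given the paths at all other sites, $x_i$ is a single-spin path with weight proportional to $\exp(\int b_i(t)x_i(t)\,dt)$.

## IV. Evaluation of hybrid optimization method

### A. Setup

The coefficients $h_i$ and $J_{ij}$ $(i<j)$ are independent standard Gaussian variables. Throughout, $n$ is sufficiently large in terms of $\varepsilon$, and $c,C$ denote positive absolute constants that may change from line to line.

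Put $\kappa=4\sqrt\ell$, and let $J_S$ be the principal submatrix on $S$. We call an instance *regular* if the following conditions hold.

- **(R1)** $|h_i|\le\kappa$ for all $i$, and $\|J_S\|\le\kappa\sqrt{|S|}$ for all $S$.
- **(R2)** For any disjoint sets $S_1,S_2$ of equal size $j\ge200\ell$, at least half of the $j^2$ interactions between them have absolute value at least $1/2$.

Both conditions are gauge invariant, and they hold with probability $1-o(1)$. The bound on $h_i$ is a Gaussian tail estimate. For $|S|=j$, Gaussian concentration [14] gives $\mathbb P(\|J_S\|>C\sqrt j+\sqrt{8j\ell})\le n^{-2j}$, and there are at most $n^j$ such sets. For (R2), we have $\mathbb P(|J_{12}|\ge1/2)>0.61$. Hoeffding's inequality bounds the failure probability for one pair of sets by $e^{-0.02j^2}$, and there are at most $n^{2j}\le e^{0.01j^2}$ pairs.

### B. Results

The first theorem holds simultaneously for all $U$ and $\tilde\sigma$. It therefore applies when they are selected from the instance, for example by sample persistence.

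**Theorem 1.** *For a regular instance, every $k$-stable sub-Ising model has the following properties.*

*(a) If $\Gamma\ge\Lambda\sqrt{k+1}$, then $\Delta_\Gamma\ge(2-25\varepsilon)\Gamma$.*

*(b) If $k=0$, then $\Delta_{\min}\ge2-26\varepsilon$.*

*(c) For all $0\le s<1$, $\ \Delta(s)\ge\big((1-s)/n\big)^{C(k+1)}$.*

The second theorem bounds the number of unstable spins by the quality of the preprocessing. For $E_{\rm res}\ge0$, put

$$k_*=C_0\,\ell\,(1+E_{\rm res})^{2/3},$$

where $C_0$ is the absolute constant of Lemma 1 below.

**Theorem 2.** *Let $\tilde\sigma$ be any tentative solution with residual energy at most $E_{\rm res}$. Given the instance and $\tilde\sigma$, let $U=U_0\cup U_1$. Here $U_0$ is any set of $k_0$ spins, and $U_1$ is a random set containing each spin with probability at most $p=o(\ell^{-9})$.*

*For $0<\alpha<1$, with probability at least $1-\alpha-o(1)$, the sub-Ising model is $k$-stable with*

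$$k=k_0+\lfloor pk_*/\alpha\rfloor .$$

*In particular, if $k_0=0$ and $pk_*\to0$, then $\Delta_{\min}\to2$ in probability.*

The setting examined in [4] is the case $E_{\rm res}=0$.

**Corollary 1.** *Let the fixed spins take their ground-state values, and let $m=o(n/\ln^9n)$. The following statements hold with probability $1-o(1)$.*

*(a) All but a vanishing fraction of the $\binom nm$ sub-Ising models have $\Delta_{\min}=2-o(1)$.*

*(b) Suppose $U$ consists of any $k_0$ spins and a uniformly random set of $m$ spins. Then $\Delta_{\min}\ge n^{-C(k_0+1)}$, and QA finds the ground state of the original model with probability at least $0.99$ in annealing time $n^{C(k_0+1)}$.*

The original model behaves differently.

**Theorem 3.** *Without fixing spins, $\Delta_{\min}\le n^{-1/10}$ with probability $1-o(1)$.*

Thus, in Corollary 1(a), fixing spins widens the minimum gap by a factor of at least $n^{1/10}$. Theorem 3 is proved in Appendix C.

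## V. Analysis of hybrid optimization method

### A. Fixed spin selection by preprocessing

A low-energy configuration cannot have many small local fields, because flipping a suitable subset of those spins would lower its energy too much. Appendix A proves the following form of this statement.

**Lemma 1.** *Consider a regular instance and any configuration with residual energy at most $E_{\rm res}$. Order its local fields as $f_{(1)}\le\dots\le f_{(n)}$. There are absolute constants $c,C_0$ such that $f_{(j)}\ge c\sqrt{j/\ell}$ for all $j>k_*$.*

*Proof of Theorem 2.* Condition on a regular instance and on $\tilde\sigma$. Let $K_*$ contain the spins of rank at most $k_*$, and take $K=U_0\cup(U_1\cap K_*)$. By Lemma 1,

$$\mathbb E|U_1\cap K_*|\le pk_*,\qquad \mathbb E\,W\le p\sum_{j\le n}\frac{\ell}{c^2j}\le Cp\ell^2=o(\ell^{-7}).$$

Markov's inequality gives the first assertion. If $k_0=0$ and $pk_*\to0$, then $K$ is empty with probability $1-o(1)$. Theorem 1(b) then applies for every fixed $\varepsilon$. ∎

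### B. Number of flipped spins

In Subsections B–D, the instance is regular and the sub-Ising model is $k$-stable. Let $N=\sum_{i\in U}q_i$ count the spins that differ from $\tilde\sigma$.

**Lemma 2.** *If a state satisfies $\langle b_iq_i\rangle\le\theta\langle q_i\rangle^{1/2}$ for all $i\in U$, where $\theta\ge0$, then $\langle N\rangle\le2k+2\theta^2W$. In particular:*

*(a) an eigenstate of $H$ with energy $E_0+E$ has $\langle N\rangle\le2k+(\Gamma+E)^2W/2$;*

*(b) the Gibbs state of $H-\Gamma N$ at $\beta\ge1/\Gamma$ has $\langle N\rangle\le2k+5\Gamma^2W$.*

*Proof.* Applying (R1) to the support of $q$ gives, in every configuration,

$$\sum_{i\in U\setminus K}f_i^{-1}q_i(Jq)_i\le\sqrt W\cdot\kappa\sqrt N\cdot\sqrt N\le N/8 .$$

Divide the hypothesis by $f_i$, insert $b_i=f_i-2(Jq)_i$, and sum over $U\setminus K$. By the Cauchy–Schwarz inequality,

$$\langle N\rangle\le k+\theta\sqrt{W\langle N\rangle}+\tfrac14\langle N\rangle\le k+\theta^2W+\tfrac12\langle N\rangle .$$

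This proves the first assertion.

Let $c_i$ be the operator that lowers $q_i$ from 1 to 0. Then

$$c_i^\dagger[H,c_i]=-2b_iq_i+\Gamma c_i^\dagger,\qquad |\langle c_i^\dagger\rangle|\le\langle q_i\rangle^{1/2}.$$

In an eigenstate $\psi$ with energy $E_0+E$, the expectation of $c_i^\dagger[H,c_i]$ equals $\langle c_i\psi|H-E_0-E|c_i\psi\rangle\ge-E\langle q_i\rangle$. Hence we may take $\theta=(\Gamma+E)/2$, which proves (a).

For (b), put $H'=H-\Gamma N$, so that $c_i^\dagger[H',c_i]=-2b_iq_i+\Gamma q_i+\Gamma c_i^\dagger$. The energy–entropy balance inequality [15], which is the log-sum inequality in the eigenbasis of $H'$, gives

$$\beta\langle c_i^\dagger[H',c_i]\rangle\ge\langle c_i^\dagger c_i\rangle\ln\frac{\langle c_i^\dagger c_i\rangle}{\langle c_ic_i^\dagger\rangle}\ge\langle q_i\rangle\ln\langle q_i\rangle\ge-\langle q_i\rangle^{1/2}.$$

Hence we may take $\theta=3\Gamma/2$. ∎

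### C. Energy gaps of sub-Ising models at large transverse field

We now prove Theorem 1(a). Assume $\Gamma\ge\Lambda\sqrt{k+1}$, and set

$$T=\frac{\ell^2}{\varepsilon},\qquad a=\frac{\varepsilon^2}{\ell},\qquad \beta_0=\frac{10\ell^2}{\Gamma},\qquad\beta_1=\frac T\Gamma .$$

Let $\beta\in[\beta_0,\beta_1]$. This temperature is low compared with $\Gamma$, but we will see that it is high compared with the interactions among the spins that fluctuate.

Take two independent paths $x,x'$, and write $u=(x+x')/2$ and $d=(x-x')/2$. Then

$$\mathcal H_{\rm sub}(x)+\mathcal H_{\rm sub}(x')=-2R\cdot u-u^{\mathsf T}Ju-d^{\mathsf T}Jd .$$

The path $u$ determines the set $S(t)$ of sites at which the replicas disagree. An *arc* is a maximal time interval of disagreement at one site, possibly the whole circle.

Almost surely no two flips coincide, so $d$ has a constant sign $z_I$ on each arc $I$. Every choice of these signs gives a pair of paths with the same set of flip times. Hence, given $u$, the signs form a classical zero-field Ising model with weight

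$$\exp\big(\tfrac12z^{\mathsf T}Az\big),\qquad A_{II'}=2J_{ij}\,|I\cap I'|,\tag{5}$$

where $I$ and $I'$ are arcs at sites $i$ and $j$.

For a vector $v$ indexed by arcs, let $v(t)$ be its restriction to the arcs containing $t$. Then $v^{\mathsf T}Av=2\int v(t)^{\mathsf T}J_{S(t)}v(t)\,dt$, so

$$\|A\|\le2\int_0^\beta\kappa\sqrt{|S(t)|}\,dt .\tag{6}$$

Define an event $G$, which depends only on $u$, and a variable $D_i$, which depends only on the sites other than $i$:

$$G=\Big\{\int_0^\beta\kappa\sqrt{|S(t)|+1}\,dt\le a\Big\},\qquad D_i=\int_0^\beta|b_i-b_i'|\,dt=2\int_0^\beta|(Jd)_i|\,dt .$$

Here $b_i'$ is the field in the second replica. On $G$, we have $\|A\|\le2a$.

We use Theorem 1 of [9]. It states that an Ising measure proportional to $\exp(\frac12z^{\mathsf T}Qz+v\cdot z)$, with $0\preceq Q\prec\mathbb 1$ and arbitrary $v$, satisfies

$$(1-\|Q\|)\operatorname{Var}F\le\sum_I\mathbb E\operatorname{Var}(F\mid z_{I'},I'\ne I).$$

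Take $Q=A+2a\mathbb 1$. On $G$, the model (5), with any external field added, therefore satisfies

$$\operatorname{Var}F\le\frac1{4(1-4a)}\sum_I\mathbb E|\nabla_IF|^2,\tag{7}$$

where $\nabla_IF$ is the change in $F$ when $z_I$ is reversed.

**Lemma 3.** *We have $\mathbb P(G^c)\le2e^{-5T}$, and $\mathbb P(G,\ D_i>\varepsilon)\le2e^{-6T}$ for each $i$.*

*Proof.* Put $N_0=2k+5\Gamma^2W$. Convexity of $\lambda\mapsto\ln\operatorname{Tr}e^{-\beta(H-\lambda N)}$ and Lemma 2(b) give

$$\mathbb E\exp\Big(\Gamma\int_0^\beta N\,dt\Big)=\frac{\operatorname{Tr}e^{-\beta(H-\Gamma N)}}{\operatorname{Tr}e^{-\beta H}}\le e^{\beta\Gamma N_0}.$$

Each replica thus satisfies $\int N\,dt\le\beta_1(N_0+5)$, except with probability $e^{-5T}$. Suppose both do. Since $|S(t)|\le N(t)+N'(t)$ and $2N_0+11\le16\Gamma^2/\Lambda^2$,

$$\int_0^\beta\kappa\sqrt{|S(t)|+1}\,dt\le\kappa\beta_1\sqrt{2N_0+11}\le\frac{16\varepsilon^3}{\ell}\le a .$$

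This proves the first bound.

Next, condition on $u\in G$. By (7), $\operatorname{Var}(v\cdot z)\le2|v|^2$ in every external field. The mean vanishes in zero field, so integrating twice gives $\mathbb Ee^{v\cdot z}\le e^{|v|^2}$.

For each $t$, the quantity $(Jd(t))_i$ is a linear function of $z$. By (R1) applied to $S(t)\cup\{i\}$, its coefficient vector has norm at most $\kappa\sqrt{|S(t)|+1}$. Jensen's inequality in $t$, with weights proportional to this bound, gives $\mathbb Ee^{\lambda D_i}\le2e^{4\lambda^2a^2}$ for $\lambda>0$. Therefore

$$\mathbb P(D_i>\varepsilon\mid u)\le2e^{-\varepsilon^2/(16a^2)}=2e^{-T/(16\varepsilon)}\le2e^{-6T}.\qquad∎$$

Let $\mu(x)=\rho(x,x)$, $\omega=\sqrt\mu$, and $\gamma=2\Gamma(1-4a)e^{-2\varepsilon}$.

**Lemma 4.** *If $g$ maps configurations to unit vectors of a Euclidean space, then*

$$\operatorname{Var}_\mu g\le\frac\Gamma\gamma\sum_{x\sim y}\omega(x)\omega(y)\,|g(x)-g(y)|^2+e^{-3T}.$$

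*Proof.* We have $\operatorname{Var}_\mu g=\frac12\mathbb E|g(x(0))-g(x'(0))|^2$. Given $u$, write $g(x(0))=F(z)$, so that $g(x'(0))=F(-z)$. The law (5) is even, and hence

$$\tfrac12\mathbb E\big[|F(z)-F(-z)|^2\mid u\big]\le2\operatorname{Var}(F\mid u).$$

Only arcs containing time 0 affect $F$. Applying (7) to each component gives

$$\operatorname{Var}_\mu g\le2\mathbb P(G^c)+\frac1{2(1-4a)}\sum_i\mathbb E\big[\mathbf 1_G\,\mathbf 1_{x_i(0)\ne x_i'(0)}\,|\nabla_ig(x(0))|^2\big].$$

By Lemma 3, we may replace $\mathbf 1_G$ by $\mathbf 1_{D_i\le\varepsilon}$. The total error, including the first term, is at most $4e^{-5T}+8ne^{-6T}\le e^{-3T}$.

Now condition on both replicas at all sites other than $i$. This determines $D_i$ and $|\nabla_ig(x(0))|$. Let $\pi_i$ and $\pi_i'$ be the conditional probabilities of $x_i(0)=1$ and $x_i'(0)=1$. The two conditional path laws have density ratio at most $e^{2D_i}$. When $D_i\le\varepsilon$, the probability of disagreement at time 0 is therefore

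$$\pi_i(1-\pi_i')+\pi_i'(1-\pi_i)\le2e^{2\varepsilon}\pi_i(1-\pi_i).$$

Finally, condition only on $(x_j(0))_{j\ne i}$ and use the concavity of $\pi(1-\pi)$:

$$\sum_i\mathbb E\big[\pi_i(1-\pi_i)|\nabla_ig|^2\big]\le\sum_{x\sim y}\frac{\mu(x)\mu(y)}{\mu(x)+\mu(y)}\,|g(x)-g(y)|^2 .$$

The fraction is at most $\omega(x)\omega(y)/2$, and the lemma follows. ∎

Define the thermal weight of the excited states by

$$Y(\beta)=\sum_{j\ge1}e^{-\beta(E_j-E_0)}.$$

The largest eigenvalue of $\rho$ is $1/(1+Y)$. Appendix B proves the following initial bound.

**Lemma 5.** $Y(\beta_0)\le1$.

*Proof of Theorem 1(a).* Apply Lemma 4 to the unit vectors

$$g(x)=\frac{\rho^{1/2}|x\rangle}{\omega(x)}.$$

Their mean under $\mu$ is $\rho^{1/2}|\omega\rangle$. Since $\omega$ is a unit vector,

$$\operatorname{Var}_\mu g=1-\langle\omega|\rho|\omega\rangle\ge\frac Y{1+Y}.$$

We also have $g(x)\cdot g(y)=\rho(x,y)/(\omega(x)\omega(y))$. The states $\rho$ and $|\omega\rangle\langle\omega|$ have the same diagonal, so

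$$\begin{aligned}\Gamma\sum_{x\sim y}\omega(x)\omega(y)|g(x)-g(y)|^2&=2\Gamma\sum_{x\sim y}\big(\omega(x)\omega(y)-\rho(x,y)\big)\\&=\operatorname{Tr}(\rho H)-\langle\omega|H|\omega\rangle\\&\le\operatorname{Tr}(\rho H)-E_0=\frac{-Y'(\beta)}{1+Y}.\end{aligned}$$

The function $Y$ is decreasing, so $Y\le1$ on $[\beta_0,\beta_1]$ by Lemma 5. On this interval, Lemma 4 becomes

$$Y'\le-\gamma\,(Y-2e^{-3T}).$$

Integrating, and using $\gamma\beta_1\le2T$, we obtain

$$e^{-\beta_1\Delta_\Gamma}\le Y(\beta_1)\le e^{-\gamma(\beta_1-\beta_0)}+2e^{-3T}\le3e^{-\gamma(\beta_1-\beta_0)}.$$

Since $\beta_0/\beta_1=10\varepsilon$, this gives

$$\Delta_\Gamma\ge\gamma(1-10\varepsilon)-\frac{\Gamma\ln3}{T}\ge(2-25\varepsilon)\Gamma.\qquad∎$$

### D. Energy gaps of sub-Ising models at small transverse field

*Proof of Theorem 1(b).* For $\Gamma\ge\Lambda$, part (a) gives $\Delta(s)\ge(2-25\varepsilon)\Lambda/(1+\Lambda)\ge2-26\varepsilon$.

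Let $\Gamma\le\Lambda$. Only one configuration has $N=0$, so the orthonormal states $\psi_0,\psi_1$ satisfy $\langle N\rangle_{\psi_0}+\langle N\rangle_{\psi_1}\ge1$. Lemma 2(a) with $k=0$ then gives $(\Gamma+\Delta_\Gamma)^2W\ge1$. By (3), $\Delta_\Gamma\ge4\Lambda$, and so $\Delta(s)\ge4\Lambda/(1+\Lambda)\ge2$. ∎

*Proof of Theorem 1(c).* We may assume $k\le m$. If $\Delta_\Gamma\ge\Gamma$, then $\Delta(s)\ge1-s$ and the claim holds. Otherwise, part (a) forces $\Gamma<\Lambda\sqrt{k+1}$, and Lemma 2(a) gives $\langle N\rangle\le3(k+1)$ for both $\psi_0$ and $\psi_1$. Each state thus has weight at least $0.9$ on the ball

$$\mathcal B=\{N\le r\},\qquad r=30(k+1).$$

Put $\eta=(1-s)/n^3$. By (R1), $\mathcal H_{\rm sub}(x)-E_0\le n^3$ for all $x$. The eigenvalue equation then gives $\psi_0(x)\ge\eta\,\psi_0(y)$ whenever $x\sim y$. The ball has at most $(n+1)^r$ points, and any two are joined by a simple path of length at most $2r$ inside it. Hence

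$$\min_{\mathcal B}\psi_0^2\ge0.9\,(n+1)^{-r}\eta^{4r}\ge\eta^{5r}.$$

Let $g=\psi_1/\psi_0$. Orthogonality gives $|\sum_{\mathcal B}\psi_0\psi_1|\le0.1$, so

$$\sum_{x,y\in\mathcal B}\psi_0(x)^2\psi_0(y)^2(g(x)-g(y))^2\ge2(0.81-0.01)>1 .$$

Some pair in $\mathcal B$ therefore has $|g(x)-g(y)|\ge1$. Keep only the edges of a path joining this pair in (4). The Cauchy–Schwarz inequality gives $\Delta_\Gamma\ge\Gamma\eta^{5r}/(2r)$, that is, $\Delta(s)\ge(1-s)\eta^{5r}/(2r)$. ∎

### E. Sub-Ising model size dependency

*Proof of Corollary 1.* Apply Theorem 2 with $E_{\rm res}=0$ and $p=m/n$, so that $pk_*\to0$. For each fixed $\varepsilon$, the expected fraction of sets $U$ with $\Delta_{\min}<2-26\varepsilon$ tends to zero. This proves (a).

In (b), the model is $k_0$-stable with probability $1-o(1)$. Theorem 1(c) covers $1-s\ge n^{-4}$.

For the remaining $s$, consider the lowest energies of the original model subject to $\sigma_i=+1$ and to $\sigma_i=-1$. Their difference is $\pm2h_i$ plus a quantity independent of $h_i$. A union bound over $i$ shows that the two lowest classical energies differ by at least $n^{-2}$, except with probability $1/n$. The sub-Ising model contains the ground state, so it inherits this classical gap. Weyl's inequality gives $\Delta(s)\ge sn^{-2}-2n(1-s)\ge n^{-2}/2$ for $1-s\le n^{-4}$.

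By the adiabatic theorem [16], an annealing time of order $M/\Delta_{\min}^2+M^2/\Delta_{\min}^3$ suffices for a fixed error, where $M=\|\partial_s\hat{\mathcal H}\|\le n^3$. ∎

These results separate the size of the sub-Ising model from its number of unstable spins. For a uniformly random $U$ with $m=o(n/\ell^9)$, the gap remains $2-o(1)$ as long as

$$m\ll\frac{n}{\ell\,(1+E_{\rm res})^{2/3}}.$$

Better preprocessing therefore permits a larger sub-Ising model. Beyond this size, the exponent in Theorem 1(c) is of order $1+(m/n)\,\ell\,(1+E_{\rm res})^{2/3}$. If the hardware divides $\mathcal H_{\rm sub}$ by a factor $\lambda\ge1$, as studied in [7], then $\Delta_{\min}$ decreases by at most that factor.

Unstable spins are nevertheless necessary for an improvement. A local minimum of $\mathcal H_{\rm sub}$ satisfies $b_iq_i\le0$ for all $i\in U$. Lemma 2 with $\theta=0$ places it within Hamming distance $2k$ of $\tilde\sigma$. When $k=0$, solving the sub-Ising model thus returns $\tilde\sigma$. This supports the choice in [4] to leave unstable spins free, even though their gaps were observed to be narrower.

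## VI. Conclusion and future work

We proved that fixing spins widens the minimum energy gap of large fully connected Gaussian Ising models. Almost all sub-Ising models with ground-state fixed values and $o(n/\ln^9n)$ free spins attain the largest possible gap asymptotically, while the gap of the original model tends to zero. For arbitrary free spins and fixed values, the lower bound depends on the number of unstable spins rather than on the sub-Ising model size.

The results have three limitations. First, they are asymptotic, and the constants are too large to give estimates for present hardware. Second, they imply no quantum speedup, because a $k$-stable model can also be solved by searching a Hamming ball of radius $2k$. Third, Theorem 2 needs randomized selection. It covers a persistence-based candidate set thinned with probability $p$, but without thinning, $k$ must be computed from (3).

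It remains open whether Corollary 1(a) holds for every $m=o(n)$, and how many unstable spins the unmodified selection rule of [3] produces.

## Appendix A. Local fields of low-energy configurations

We prove Lemma 1 by a random-subset argument of the kind used for one-sided graph discrepancy [17]. The right-hand side of (2) is multilinear, so

$$f\cdot y\ge y^{\mathsf T}Jy-E_{\rm res}/2\qquad\text{for all }y\in[0,1]^n.\tag{8}$$

Put $\zeta=(384\kappa)^{-2}$. Let $j\le n/2$ satisfy $\zeta j\ge4$ and $(\zeta j)^{3/2}\ge96E_{\rm res}$. Split the $2j$ spins with the smallest local fields into sets $S_1,S_2$ of size $j$.

Let $\xi$ be the indicator of a random subset of $S_1$ containing each spin independently with probability $\zeta$. Define

$$X_l=(J\xi)_l\quad(l\in S_2),\qquad P=\{l\in S_2:X_l>0\},\qquad y=\xi+\zeta\mathbf 1_P .$$

Then

$$y^{\mathsf T}Jy=\xi^{\mathsf T}J\xi+\zeta\sum_{l\in S_2}(|X_l|+X_l)+\zeta^2\mathbf 1_P^{\mathsf T}J\mathbf 1_P .$$

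We have $\mathbb E\,\xi^{\mathsf T}J\xi=\zeta^2\mathbf 1_{S_1}^{\mathsf T}J\mathbf 1_{S_1}$ and $\mathbb E\sum_lX_l=\zeta\mathbf 1_{S_2}^{\mathsf T}J\mathbf 1_{S_1}$. Thus (R1) gives

$$\mathbb E\,y^{\mathsf T}Jy\ge\zeta\sum_{l\in S_2}\mathbb E|X_l|-4\zeta^2\kappa j^{3/2}.\tag{9}$$

By (R2), at least $j/3$ indices $l\in S_2$ have a set $L_l\subset S_1$ of at least $j/4$ spins with $|J_{li}|\ge1/2$. For such an $l$, let $\xi'$ be an independent copy of $\xi$, and put $V=\sum_{i\in L_l}(\xi_i-\xi_i')$. Symmetrization and the contraction principle give $\mathbb E|X_l|\ge\mathbb E|V|/4$.

The variance $v=\mathbb EV^2$ is at least $\zeta j/4\ge1$, and $\mathbb EV^4\le v+3v^2\le4v^2$. Hölder's inequality gives $\mathbb E|V|\ge\sqrt v/2$. Hence $\mathbb E|X_l|\ge\sqrt{\zeta j}/16$, and (9) yields

$$\mathbb E\,y^{\mathsf T}Jy\ge(\zeta j)^{3/2}\Big(\frac1{48}-4\kappa\sqrt\zeta\Big)=\frac{(\zeta j)^{3/2}}{96}.$$

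On the other hand, $\mathbb E\,f\cdot y\le2\zeta j\max(f_{(2j)},0)$. By (8), $f_{(2j)}\ge\sqrt{\zeta j}/384$. Since $\zeta$ is a constant multiple of $1/\ell$, the conditions on $j$ hold once $j\ge C\ell(1+E_{\rm res})^{2/3}$. Odd ranks follow by monotonicity. ∎

## Appendix B. Thermal weight of the excited states

We prove Lemma 5 in the notation of Section V-C, with $\beta=\beta_0$. Since

$$\frac{Z(2\beta)}{Z(\beta)^2}=\operatorname{Tr}\rho^2\le\frac1{1+Y},$$

it suffices to show that this ratio is $1-o(1)$.

**Step 1: The arcs are short.** Fix a site $i$ and a time window of length $\ell/\Gamma$. Condition on both replicas at all other sites, and on $x_i,x_i'$ outside the open window. Disagreement throughout the window requires that neither path flips. By symmetry, suppose that $x_i=1$ and $x_i'=-1$ at both ends.

Let $\mathcal M(b)$ be the total weight, in the field $b(t)$, of single-spin paths on the window that begin and end at $+1$. Then $\mathcal M(0)=\cosh\ell$. The conditional probability of no flip is

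$$\frac{\exp\int(b_i-b_i')\,dt}{\mathcal M(b_i)\,\mathcal M(-b_i')},$$

where the integral is over the window. By the Cauchy–Schwarz inequality,

$$\mathcal M(b_i)\,\mathcal M(-b_i')\ge\mathcal M\big((b_i-b_i')/2\big)^2\ge e^{-D_i}\cosh^2\ell .$$

When $D_i\le\varepsilon$, the probability is therefore at most $4e^{2\varepsilon}n^{-2}$.

Every arc longer than $L=2\ell/\Gamma$ contains one of the at most $10\ell+1$ windows that start at multiples of $\ell/\Gamma$. A union bound and Lemma 3 show that no such arc exists, with probability $1-o(1)$.

The number of arcs is at most $m$ plus the number of flips. The expected number of flips in the two replicas is $2\beta\Gamma\sum_i\langle\hat\sigma_i^x\rangle\le20\ell^2n$. Let $G'$ be the event that $G$ holds, all arcs have length at most $L$, and there are at most $n^2$ arcs. It depends only on $u$, and $\mathbb P(G')=1-o(1)$.

**Step 2: Doubling $\beta$ twists the signs.** A periodic path of length $2\beta$ is a pair of paths with $x(\beta)=x'(0)$ and $x'(\beta)=x(0)$. Thus $u$ is periodic, while $d$ changes sign across time 0. We call this sign change a twist at time 0.

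Fix $u\in G'$. On an arc $I$ containing time 0, parametrize the twist by setting $d=-z_I$ on the part that follows time 0. This replaces $A$ by a matrix $A-2B$, where $B$ has zero diagonal and involves only arcs meeting $(0,L]$. Similarly, a twist at $\beta/2$ gives $A-2B'$, where $B'$ involves only arcs meeting $(\beta/2,\beta/2+L]$. Both twists together give $A-2B-2B'$.

The derivation of (6) is unaffected by these signs. All four matrices therefore have norm at most $2a$, as does every convex combination of them. Also $\|B\|,\|B'\|\le2a$. For $\lambda,\lambda'\in[0,1]$, define

$$A_{\lambda\lambda'}=A-2\lambda B-2\lambda'B',\qquad \Phi(\lambda,\lambda')=\ln\sum_z\exp\big(\tfrac12z^{\mathsf T}A_{\lambda\lambda'}z\big).$$

Apart from the sum over signs, $u$ has the same weight in $Z(2\beta)$ and in $Z(\beta)^2$. Hence

$$\frac{Z(2\beta)}{Z(\beta)^2}\ge\mathbb E\big[\mathbf 1_{G'}\,e^{\Phi(1,0)-\Phi(0,0)}\big].\tag{10}$$

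Multiplying $d(t)$ by $-1$ on $(0,\beta/2)$ preserves $d^{\mathsf T}Jd$ and toggles both twists. Thus $\Phi(0,0)=\Phi(1,1)$ and $\Phi(1,0)=\Phi(0,1)$. It follows that

$$2\big(\Phi(0,0)-\Phi(1,0)\big)=\int_0^1\!\!\int_0^1\operatorname{Cov}_{\lambda\lambda'}\big(z^{\mathsf T}Bz,\ z^{\mathsf T}B'z\big)\,d\lambda\,d\lambda'.\tag{11}$$

**Step 3: The two twists are almost uncorrelated.** Put $Q=A_{\lambda\lambda'}+2a\mathbb 1$, so that $0\preceq Q\preceq4a\mathbb 1$. As in [10], introduce a real vector $w$ with joint weight $\exp(-|w|^2/2+z\cdot\phi)$, where $\phi=Q^{1/2}w$. The marginal law of $z$ is the Ising measure in (11).

Given $w$, the signs are independent with means $\tanh\phi_I$. The matrices $B$ and $B'$ involve disjoint sets of arcs. The covariance in (11) therefore equals $\operatorname{Cov}(F,F')$, where

$$F=(\tanh\phi)^{\mathsf T}B\tanh\phi,\qquad F'=(\tanh\phi)^{\mathsf T}B'\tanh\phi .$$

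Their gradients in $\phi$ have norm at most $4an$.

The density of $w$ is proportional to $e^{-\Psi}$, where

$$\operatorname{Hess}\Psi=\mathbb 1-Q^{1/2}\mathcal DQ^{1/2}\succeq(1-4a)\mathbb 1,\qquad \mathcal D=\operatorname{diag}(\operatorname{sech}^2\phi_I).$$

The Helffer–Sjöstrand formula [11] for such a density states that

$$\operatorname{Cov}(F,F')=\big\langle\nabla_wF,\ (\mathcal L+\operatorname{Hess}\Psi)^{-1}\nabla_wF'\big\rangle .$$

Here the inner product is that of $L^2$ under the law of $w$, and $\mathcal L=-\nabla^2+\nabla\Psi\cdot\nabla\ge0$ acts on each component separately.

Let $\mathcal R=(\mathcal L+1)^{-1}$. It has norm at most 1 and commutes with constant matrices. The Neumann series gives

$$\operatorname{Cov}(F,F')=\sum_{j\ge1}\big\langle\nabla_\phi F,\ Q\mathcal R\,(\mathcal DQ\mathcal R)^{j-1}\nabla_\phi F'\big\rangle .$$

The operators $\mathcal R$ and $\mathcal D$ preserve the arc index, and $Q$ connects only arcs that overlap in time. The $j$th term therefore vanishes unless a chain of $j+1$ overlapping arcs joins the two time regions. This requires $(j+1)L\ge\beta/2-L$, and so $j\ge2.5\ell-2\ge\ell$. Consequently,

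$$|\operatorname{Cov}(F,F')|\le(4an)^2\sum_{j\ge\ell}(4a)^j=o(1),$$

uniformly on $G'$. Equations (10) and (11) complete the proof. ∎

## Appendix C. Minimum energy gap of the original Ising model

We prove Theorem 3. Put $\delta=n^{-1/10}$ and $\Gamma_0=n^{1/6}$. Let $\mathcal G$ be the event that the instance is regular and $\Delta_{\min}\ge\delta$. We must show that $\mathbb P(\mathcal G)\to0$.

On $\mathcal G$, we have $\Delta_\Gamma\ge\delta\Gamma$ for all $\Gamma$. Taking $g=v\cdot\sigma$ in (4) gives the ground-state bound

$$\operatorname{Var}(v\cdot\sigma)\le\frac2\delta\sum_iv_i^2\langle\hat\sigma_i^x\rangle\le\frac{2|v|^2}\delta .\tag{12}$$

**Step 1: Most spins are polarized at $\Gamma_0$.** Since $E_0\le\min\mathcal H$, a configuration drawn from $\psi_0^2$ has mean residual energy at most $n\Gamma_0$.

For each pair $x\sim y$, the spin at which they differ has a nonpositive local field in at least one of the two configurations. By Lemma 1, a configuration with residual energy $E$ has at most $C_0\ell(1+E)^{2/3}$ such spins. The Cauchy–Schwarz and Jensen inequalities give

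$$\sum_i\langle\hat\sigma_i^x\rangle=2\sum_{x\sim y}\psi_0(x)\psi_0(y)\le2\sqrt{nC_0\ell}\,(1+n\Gamma_0)^{1/3}\le C\sqrt\ell\,n^{8/9}.$$

By (12), $\sum_i(1-\langle\sigma_i\rangle^2)\le C\sqrt\ell\,n^{89/90}=o(n)$ on $\mathcal G$. Permutation symmetry then gives

$$\mathbb P\big(\mathcal G,\ |\langle\sigma_1\rangle|\le3/4\big)=o(1).$$

**Step 2: Nearby fields give nearby ground states.** Fix $J$. Suppose that $\mathcal G$ holds for both $h$ and $h'$, and that $|h-h'|<\delta^{3/2}\Gamma_0/4$. Let $\psi,\psi'$ be the corresponding ground states and $V=(h-h')\cdot\sigma$. The overlap $O=\langle\psi|\psi'\rangle$ is positive, continuous in $\Gamma$, and tends to 1 as $\Gamma\to\infty$.

Suppose that $O^2=1/2$ at some $\Gamma\ge\Gamma_0$. Use each ground state as a trial state for the other Hamiltonian, and add the two gap bounds. This gives $\delta\Gamma\le|\langle V\rangle_\psi-\langle V\rangle_{\psi'}|$. On the other hand,

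$$O\big(\langle V\rangle_\psi-\langle V\rangle_{\psi'}\big)=\big\langle\psi\big|V-\langle V\rangle_{\psi'}\big|\psi'\big\rangle-\big\langle\psi\big|V-\langle V\rangle_\psi\big|\psi'\big\rangle .$$

By (12), the right-hand side has absolute value at most $2\sqrt{2/\delta}\,|h-h'|$. Together, these bounds give $\delta\Gamma\le4|h-h'|/\sqrt\delta$, a contradiction.

Thus $O^2>1/2$ at $\Gamma_0$. The two values of $\langle\sigma_1\rangle$ there differ by at most $2\sqrt{1-O^2}<3/2$.

**Step 3: Gaussian concentration.** For fixed $J$, let $\mathcal A$ be the set of $h$ for which $\mathcal G$ holds and $\langle\sigma_1\rangle>3/4$ at $\Gamma_0$. Reversing all spins shows that $-\mathcal A$ is the corresponding set with $\langle\sigma_1\rangle<-3/4$.

By Step 2, these sets are at distance at least $n^{1/60}/4$. Two sets at distance $t$ have standard Gaussian measures whose product is at most $e^{-t^2/4}$ [14]. Therefore $\mathbb P(h\in\mathcal A)=\mathbb P(h\in-\mathcal A)=o(1)$, uniformly in $J$. With Step 1, this gives $\mathbb P(\mathcal G)\to0$. ∎

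## References

[1] T. Kadowaki and H. Nishimori, "Quantum annealing in the transverse Ising model," *Phys. Rev. E*, vol. 58, p. 5355, 1998.

[2] H. Karimi and G. Rosenberg, "Boosting quantum annealer performance via sample persistence," arXiv:1606.07797, 2016.

[3] S. Kikuchi, N. Togawa, and S. Tanaka, "Hybrid optimization method using simulated-annealing-based Ising machine and quantum annealer," *J. Phys. Soc. Jpn.*, vol. 92, 124002, 2023.

[4] S. Kikuchi, N. Togawa, and S. Tanaka, "Effectiveness of hybrid optimization method for quantum annealing machines," arXiv:2507.15544, 2025.

[5] T. Hattori, H. Irie, T. Kadowaki, and S. Tanaka, "Advantages of fixing spins in quantum annealing," arXiv:2410.21924, 2024.

[6] J. R. Lee *et al.*, "Statistical qubit freezing extending physical limit of quantum annealers," arXiv preprint, 2024.

[7] T. Hattori, H. Irie, T. Kadowaki, and S. Tanaka, "Impact of fixing spins in a quantum annealer with energy rescaling," arXiv:2502.01008, 2025.

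[8] A. S. Bandeira, A. El Alaoui, and A. Rödder, "Mixing of Glauber dynamics on high overlap Gibbs measures," arXiv:2607.06813, 2026.

[9] R. Eldan, F. Koehler, and O. Zeitouni, "A spectral condition for spectral gap: Fast mixing in high-temperature Ising models," arXiv:2007.08200, 2020.

[10] R. Bauerschmidt and T. Bodineau, "A very simple proof of the LSI for high temperature spin systems," *J. Funct. Anal.*, vol. 276, p. 2582, 2019.

[11] B. Helffer and J. Sjöstrand, "On the correlation for Kac-like models in the convex case," *J. Stat. Phys.*, vol. 74, p. 349, 1994.

[12] R. G. Palmer and C. M. Pond, "Internal field distributions in model spin glasses," *J. Phys. F*, vol. 9, p. 1451, 1979.

[13] M. Müller and M. Wyart, "Marginal stability in structural, spin and electron glasses," arXiv:1406.7669, 2014.

[14] M. Ledoux, *The Concentration of Measure Phenomenon*. American Mathematical Society, 2001.

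[15] M. Fannes and A. Verbeure, "Correlation inequalities and equilibrium states," *Commun. Math. Phys.*, vol. 55, p. 125, 1977.

[16] S. Jansen, M.-B. Ruskai, and R. Seiler, "Bounds for the adiabatic approximation with applications to quantum computation," *J. Math. Phys.*, vol. 48, 102111, 2007.

[17] B. Bollobás and A. D. Scott, "Discrepancy in graphs and hypergraphs," in *More Sets, Graphs and Numbers*. Springer, 2006.
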